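# Local Lieb–Mattis ordering of density profiles and symmetries in one-dimensional multi-component Fermi gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ground state of $N$ one-dimensional fermions with $r$ components, for arbitrary confinement and species-independent interactions. We prove that the Lieb–Mattis theorem, which fixes the symmetry of the whole cloud, extends to each of its parts. On every half-line, the mean populations of the components are ordered like their totals. On any interval holding $n$ particles, a rarer component outnumbers a more abundant one by at most $O(\sqrt{n\ln N})$, with Gaussian tails. At fixed $r$, the Young diagram of these particles is the most symmetric one allowed by their populations, up to the same error. For strong repulsion in a harmonic trap, with imbalances proportional to $N$, we show that a gap of order $N^{3/2}/g$ separates the ground state from the other symmetry classes. The errors then stay bounded, and the wings of the cloud contain only the majority component, except with exponentially small probability.

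## Introduction

Ytterbium atoms confined to narrow tubes form one-dimensional Fermi gases with as many as six components, whose interactions do not depend on the component [1]. The basic exact result on such systems is the theorem of Lieb and Mattis [2]: the ground state has the most symmetric spatial wavefunction that the populations allow. It has been extended to SU($r$) chains [3] and to positive temperature [4].

In a trap and at strong repulsion, the gas reduces to an inhomogeneous spin chain [5,6]. Decamp *et al* [7] solved this chain for six particles in a harmonic trap. They identified the symmetry of the ground state by means of the transposition class sum, and found that imbalanced mixtures partly separate, with the minority at the centre and the majority outside. The ordering of the symmetry classes of the chain was later proved for all $N$ and all traps [8], where the gap for $r=N$ was also obtained. Classes that the Lieb–Mattis theorem cannot compare were studied in [9], and a quantitative link between symmetry and energy was raised as a problem in [10].

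These ordering theorems concern the cloud as a whole. They do not exclude magnetic domains, or a core dominated by the minority. Such questions matter at strong repulsion, where a tiny species-dependent force already produces domains [11]. At large $N$, the profiles have been described by the Bethe Ansatz with the local density approximation, which predicts a mixed core and polarized wings for two components [12], and by an approximate wavefunction for one impurity [13].

In this work we prove a local Lieb–Mattis theorem. A single inequality (Theorem 1), valid for all $N$, $r$, traps and couplings, controls both the densities (Theorem 2) and the symmetry (Theorem 4) in an arbitrary interval. For the model of [7] we also determine the order of the gap between symmetry classes (Theorem 5), and deduce the separation of the wings for any number of components (Theorem 3). To our knowledge these statements are new. Neither integrability nor the local density approximation is used.

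Several tools are borrowed. The noncrossing valence-bond basis [14] was used to order energy levels in [15]. The positive expansion of a product of two minors in this basis is due to Rhoades and Skandera [16], and was applied to products of several minors in [17]. The loop calculus is that of Aizenman and Nachtergaele [18], which already gives the case $\kappa=1$ of Theorem 1 for the singlet ground state of a spin-1/2 chain. The main new step is the treatment of interior intervals in an imbalanced mixture.

## 1. Model

We consider $r\ge2$ species with populations $N_1\ge\dots\ge N_r\ge1$ and total number $N$. In units $\hbar=m=1$,

$$
\mathcal H=-\frac12\sum_i\frac{\partial^2}{\partial x_i^2}+U(x_1,\dots,x_N)+g\sum_{i<j}\delta(x_i-x_j). \tag{1}
$$

Here $g$ is real, and $U$ is any continuous, permutation-symmetric function tending to $+\infty$ at infinity. It may include interactions of any range and sign. The harmonic trap is $U=\sum_i x_i^2/2$.

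A configuration consists of the ordered positions $x=(x_1<\dots<x_N)$ and the word $\omega$ listing the species from left to right. We call the $k$-th particle *site* $k$. Let $\psi(x,\omega)$ be the wavefunction evaluated with the coordinates of each species in increasing order. By the Perron–Frobenius argument of [2], the ground state is nondegenerate and $\psi\ge0$. The associated spinor in $(\mathbb C^r)^{\otimes N}$ is

$$
w(x,\omega)=(-1)^{\mathrm{inv}(\omega)}\psi(x,\omega),
$$

where $\mathrm{inv}$ counts inversions. An exchange of two coordinates acts on $w$ as $-P_{ij}$, with $P_{ij}$ the exchange of the two spins.

By $g=\infty$ we mean the solution of [5–7]. It reads $\psi=v(\omega)\varphi(x)$, where $\varphi$ is the ground state of spinless fermions, normalized on the ordered sector. To first order in $1/g$ the energies are $E_A-K/g$, where $E_A$ is the energy of $\varphi$ and $K$ is an eigenvalue of

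$$
V=\sum_{k=1}^{N-1}\alpha_k(1-P_{k,k+1}),\qquad \alpha_k=\int dx\,\delta(x_k-x_{k+1})(\partial_k\varphi)^2>0. \tag{2}
$$

From now on $K$ denotes the largest eigenvalue, which gives the ground state. On the amplitudes $v$, the operator $1-P_{k,k+1}$ acts as

$$
(T_kv)(\omega)=\mathbf 1[\omega_k\ne\omega_{k+1}]\,\big(v(\omega)+v(s_k\omega)\big),
$$

where $s_k$ swaps the letters $k$ and $k+1$.

For an interval $I\subset\mathbb R$, let $m_a$ be the number of particles of species $a$ in $I$, and set

$$
E_{ab}=\sum_{k:\,x_k\in I}|a\rangle\langle b|_k,\qquad Y_{ab}=E_{ba}E_{ab}\ge0 .
$$

### *Valence-bond form of the ground state*

Fix two species $a<b$. We call their particles *active* and all others *spectators*. A *diagram* $\sigma$ specifies the sites and species of the spectators, and joins the active sites by $N_b$ noncrossing arcs. The remaining $N_a-N_b$ active sites are *free*, and none may lie under an arc. Put $\chi_\sigma(\omega)=1$ if $\omega$ has the prescribed spectators, the letter $a$ on every free site, and one $a$ and one $b$ on every arc. Otherwise put $\chi_\sigma(\omega)=0$.

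The $\chi_\sigma$ are linearly independent. Indeed, the lexicographically largest word in the support has $b$ at the left end of each arc, and it determines $\sigma$. Moreover $\sum_\sigma\chi_\sigma$ is positive on every word, as one sees by repeatedly pairing off neighbouring unequal active letters.

We claim that, for finite or infinite $g$ and almost every $x$,

$$
\psi(x,\omega)=\sum_\sigma f_\sigma(x)\chi_\sigma(\omega),\qquad f_\sigma(x)\ge0. \tag{3}
$$

Consider first $g=\infty$. If site $k$ or $k+1$ is a spectator, $T_k$ gives zero for equal species, and otherwise the sum of $\sigma$ and the swapped diagram. If both sites are active, $T_k$ is a Temperley–Lieb generator:

- it gives $2\chi_\sigma$ if the two sites form an arc;
- it gives zero if both are free;
- otherwise it joins them by an arc and joins their former partners. If one of them was free, the partner of the other becomes free.

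Thus $V$ has a nonnegative matrix $\hat V$ in the basis $\chi_\sigma$. As $\tau\to\infty$, $e^{\tau(V-K)}\sum_\sigma\chi_\sigma$ tends to a positive multiple of $v$. This proves (3).

For finite $g$, we show that $e^{-\tau\mathcal H}$ preserves the closed cone of functions of the form (3). The free heat kernel between $(y,\omega')$ and $(x,\omega)$ is

$$
\prod_{c=1}^r\det X[\omega^{-1}(c),\omega'^{-1}(c)],\qquad X_{ij}=(2\pi\tau)^{-1/2}e^{-(x_i-y_j)^2/2\tau}.
$$

The Gaussian matrix $X$ is totally positive. By the Loewner–Whitney theorem [19], it is a product of positive diagonal matrices and of matrices that differ from the identity by one entry $s\ge0$ next to the diagonal.

Temporarily allow each site to carry any set of distinct species. Extend the diagrams accordingly, so that a site contains neither of $a,b$ (*empty*), both (*double*), or exactly one (*active*). The kernel is then a restriction of $\bigotimes_c\Lambda^{N_c}X$, which is multiplicative in $X$.

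A diagonal factor multiplies each $\chi_\sigma$ by a positive number. An elementary factor acts as $\exp(s\sum_cJ_c)$, where $J_c$ moves a particle of species $c$ from a given site to a given neighbour, with amplitude $+1$. Spectator moves map diagrams to diagrams or to zero. The nonzero actions of $J_a+J_b$ are:

| source | target | effect on the diagram |
|---|---|---|
| active | empty | the active site moves to the target |
| double | active | the active site moves to the source |
| double | empty | an arc is created |
| active | active | the two ends are contracted, with coefficient 2, 0 or 1 as above |

All coefficients are nonnegative. Restriction to one particle per site sends an extended diagram to a diagram or to zero. Hence the free evolution preserves the cone.

Multiplication by a positive symmetric function of $x$ also preserves it. Trotter's formula therefore gives the assertion when $\delta$ is replaced by a smooth even approximation $\delta_\epsilon$ of width $\epsilon$. In one dimension $|\int(\delta_\epsilon-\delta)|\phi|^2|\le C\sqrt\epsilon\,\|\phi\|_{H^1}^2$, so the Hamiltonians converge in the norm resolvent sense and the assertion holds for (1). Finally, apply $e^{-\tau\mathcal H}$ to the strictly positive function $e^{-|x|^2}\sum_\sigma\chi_\sigma$, normalize, and let $\tau\to\infty$. This proves (3).

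### *An inequality for an arbitrary interval*

Let $\langle\cdot\rangle_x$ be the ground-state expectation conditioned on all positions and on the sites and species of the spectators. The number $n=m_a+m_b$ is then fixed. Let $M$ be a real positive definite $2\times2$ matrix of determinant one, indexed by $a,b$. We write $M_I$ for the operator applying $M$ to every active particle in $I$.

**Theorem 1.** *For every $U$, every finite or infinite $g$, and every interval $I$,*

$$
\langle M_I\rangle_x\le\kappa\,\max\{\tfrac12\mathrm{Tr}M,\;M_{aa}\}^{\,n}. \tag{4}
$$

*Here $\kappa=1$ if $I$ is a half-line or $N_a=N_b$, and $\kappa=2N^2$ otherwise.*

For $\kappa=1$, the right side is the largest value attained by independent spins, each either unpolarized or in the majority state $a$.

*Proof.* An even number of active sites lies under each arc. Hence $w_\sigma=(-1)^{\mathrm{inv}}\chi_\sigma$ is, up to a sign, a product of singlets on the arcs and states $|a\rangle$ on the free sites. By (3), $w=\sum f_\sigma w_\sigma$ with $f_\sigma\ge0$, and $\langle w_{\sigma'}|w_\sigma\rangle\ge0$.

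Draw $\sigma$ below the axis and $\sigma'$ above it, continuing the free sites to vertical infinity. This gives disjoint curves of three kinds: closed loops, *lines* running from bottom to top, and *hairpins* with both ends on the same side. Top and bottom hairpins are equally numerous.

Orient the curves, the lines upwards, and let $d$ be the net number of upward crossings of $I$ by a curve. Then $d=\pm1$ if the curve separates the endpoints of $I$, and $d=0$ otherwise.

On a singlet, $M\otimes1$ acts as $1\otimes M^{-1}$. Sliding the factors $M$ along the curves shows that $\langle w_{\sigma'}|M_I|w_\sigma\rangle$ is a product over curves, times a sign independent of $M$. A loop contributes $\mathrm{Tr}M^d$, a line contributes $(M^d)_{aa}$, and a hairpin contributes an off-diagonal entry of $M^d$. Also $\mathrm{Tr}M^{-1}=\mathrm{Tr}M$.

We deduce that

$$
\langle w_{\sigma'}|M_I|w_\sigma\rangle=\langle w_{\sigma'}|w_\sigma\rangle\,(\tfrac12\mathrm{Tr}M)^{L}(M_{aa})^{L'},\qquad L,L'\ge0,\quad L+L'\le n, \tag{5}
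$$

in each of the following cases. A *cut of $I$* means one of the $n+1$ places immediately before, between or after the active sites in $I$.

1. There are no free sites. Then all curves are loops.
2. $I$ is a half-line. Then every line has $d\in\{0,1\}$. The finite endpoint of $I$ cannot lie inside both a top and a bottom hairpin. So if hairpins occur, one has $d=0$ and both sides of (5) vanish.
3. Some cut of $I$ lies under no arc of $\sigma$ or $\sigma'$, and has the same number of free sites on its left in both diagrams. Both vectors factorize at this cut, and case 2 applies to each factor.
4. Both diagrams contain the same outermost arc, and it covers all cuts of $I$. The block delimited by this arc factorizes, and case 1 applies to it.

Since $\frac12\mathrm{Tr}M\ge1$, summing (5) with weights $f_\sigma f_{\sigma'}$ in cases 1 and 2 proves (4) with $\kappa=1$.

In general, give each diagram a label. If it has an uncovered cut of $I$, record the leftmost one and the number of free sites on its left. Otherwise a single outermost arc covers all cuts of $I$, and we record that arc. There are at most $(N+1)(N-1)+N^2\le2N^2$ labels.

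Write $w=\sum_Cw_C$, grouping diagrams by label. Equation (5) holds within each group. Using the Cauchy–Schwarz inequality, and then the nonnegativity of all overlaps,

$$
\|M_I^{1/2}w\|^2\le2N^2\sum_C\|M_I^{1/2}w_C\|^2
\le2N^2\max\{\tfrac12\mathrm{Tr}M,M_{aa}\}^n\sum_C\|w_C\|^2,
\qquad\sum_C\|w_C\|^2\le\|w\|^2 .
$$

This is (4). ∎

## 2. Density profiles

We first apply Theorem 1 to the density profiles $n_a(x)$, for which $\int_In_a=\langle m_a\rangle$. The choice $M=\mathrm{diag}(e^{-\theta},e^{\theta})$ with $\theta>0$ gives

$$
\langle e^{\theta(m_b-m_a)}\rangle_x\le\kappa\cosh^n\theta\le\kappa\,e^{n\theta^2/2}.
$$

Markov's and Jensen's inequalities, optimized over $\theta$, give the following result.

**Theorem 2.** *Let $N_a\ge N_b$, with $\kappa$ as in Theorem 1. For all $s>0$ and $n\ge1$,*

$$
\mathrm{Prob}(m_b-m_a\ge s\mid m_a+m_b=n)\le\kappa\,e^{-s^2/2n},
$$

$$
\int_I(n_b-n_a)\le\Big(2\ln\kappa\int_I(n_a+n_b)\Big)^{1/2}. \tag{6}
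$$

*In particular, $\int_In_a\ge\int_In_b$ on every half-line.*

The value $\kappa=1$ cannot hold for all intervals. For populations $(2,1)$ in a symmetric trap at $g=\infty$, one has $v\propto(1,2,1)$. The middle particle then belongs to the minority with probability $2/3$.

Such inversions cannot become macroscopic. After division by $N$, the right side of (6) is $O(\sqrt{\ln N/N})$, uniformly in $I$, $U$ and $g$. Rescale lengths in any way and normalize the profiles by $N$. Any weak limit as $N\to\infty$ then satisfies

$$
n_1\ge n_2\ge\dots\ge n_r
$$

as measures, so the limiting supports are nested. The minority may gather at the centre, as in [7], but it cannot expel a more abundant component from there.

We now specialize to the harmonic trap at $g=\infty$, for which we need estimates of the $\alpha_k$. Multiply the Schrödinger equation for $\varphi$ by $\sum_{j\le k}\partial_j\varphi$ and integrate over the ordered sector, as in the classical Rellich identity. The function $\varphi$ vanishes on the boundary, and the shift of the first $k$ coordinates is tangent to every face except $x_k=x_{k+1}$. The kinetic term gives $-\alpha_k/2$, and the potential term gives $-\frac12\sum_{j\le k}\langle x_j\rangle$. Hence

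$$
\alpha_k=-\sum_{j\le k}\langle x_j\rangle .
$$

Since $\langle x_j\rangle$ increases with $j$, the sequence $\alpha_k$ is concave. It is symmetric under $k\to N-k$ and vanishes at $k=0,N$.

The Slater determinant $\varphi$ has moments $\langle\sum x_j^2\rangle=N^2/2$, $\langle(\sum x_j)^2\rangle=N/2$ and $\langle\sum x_j^4\rangle=(2N^3+N)/4$. For $Z_p=\langle\sum_{i<j}|x_i-x_j|^p\rangle$, they give $Z_2\ge3N^3/8$ and $Z_4\le6N^4$. Hölder's inequality then yields

$$
\sum_k\alpha_k=\tfrac12Z_1\ge\tfrac12Z_2^{3/2}Z_4^{-1/2}\ge\tfrac3{64}N^{5/2}.
$$

With $\alpha_*=\max_k\alpha_k$, concavity and the Cauchy–Schwarz inequality give

$$
\frac{\min(k,N-k)}N\,\alpha_*\le\alpha_k\le N\sqrt{k/2},\qquad
\tfrac3{64}N^{3/2}\le\alpha_*\le\tfrac12N^{3/2}. \tag{7}
$$

Let $K'$ be the largest eigenvalue of $V$ when $(N_a,N_b)$ is replaced by $(N_a+1,N_b-1)$, and set $\Delta_{ab}=K-K'$. In Sec. 3 we prove, using only (3) and (7), that

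$$
N_a-N_b\ge\delta N\quad\Longrightarrow\quad\Delta_{ab}\ge c\,N^{3/2}, \tag{8}
$$

where $c>0$ depends only on $\delta\in(0,1)$.

**Theorem 3.** *Consider the harmonic trap at $g=\infty$, with $N_a-N_b\ge\delta N$. For every interval $I$,*

$$
\int_I(n_b-n_a)\le\langle Y_{ab}\rangle\le4/c^2. \tag{9}
$$

*Let $k_0=\lfloor c^2N/32\rfloor$. For $k\le k_0$, the probability that the $k$-th particle from either end has species $b$ is at most $25^{-(k_0+1-k)}$.*

*Proof.* Let $w$ be the normalized spinor of the chain. Put $F_k=|a\rangle\langle b|_k$ and $u_k=\|F_kw\|$, so that $u_k^2$ is the probability of species $b$ at site $k$.

For a set $J$ of consecutive sites, let $F=\sum_{k\in J}F_k$. The vector $Fw$ has the modified populations, so

$$
\Delta_{ab}\|Fw\|^2\le\langle Fw|(K-V)Fw\rangle=\langle Fw|[F,V]w\rangle .
$$

The commutator $[P_{k,k+1},F]$ vanishes unless the bond $(k,k+1)$ lies on the boundary $\partial J$. In that case it equals $\pm P_{k,k+1}(F_k-F_{k+1})$. Therefore

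$$
\Delta_{ab}\|Fw\|\le\sum_{k\in\partial J}\alpha_k(u_k+u_{k+1}). \tag{10}
$$

The right side is at most $4\alpha_*\le2N^{3/2}$. At fixed positions, $I$ selects a set of consecutive sites, and $m_b-m_a=E_{ba}E_{ab}-E_{ab}E_{ba}\le Y_{ab}$. This proves (9).

Now take $J=\{k\}$. At a site where $u_k$ is largest, (10) gives

$$
\Delta_{ab}\le4\alpha_*\le2N^{3/2}. \tag{11}
$$

Thus $c\le2$ and $k_0\le N/8$. For $k\le k_0$, (7) and (8) give $\alpha_{k-1},\alpha_k\le\Delta_{ab}/8$. Then (10) implies $6u_k\le u_{k-1}+u_{k+1}$, with $u_0=0$. By induction $u_k\le u_{k+1}/5$, and $u_{k_0+1}\le1$. The other end follows by reflection. ∎

In particular, if $N_1-N_2\ge\delta N$, the outermost $\lfloor k_0/2\rfloor$ particles on both sides all belong to species 1, except with probability at most $r\,5^{-k_0}$. The outer shell seen in [7] for six particles therefore persists, contains a fixed fraction of the cloud, and becomes pure as $N$ grows.

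## 3. Symmetry characterization

We next turn to the symmetry of the particles in $I$. We restrict the transposition class sum of [7] to them:

$$
\Gamma_I=-\sum_{i<j:\ x_i,x_j\in I}P_{ij}.
$$

Let $\nu_1\ge\dots\ge\nu_r$ be the column lengths of their spatial Young diagram. The corresponding eigenvalue of $\Gamma_I$ is

$$
\gamma(\nu)=\sum_a\big[(a-1)\nu_a-\tfrac12\nu_a(\nu_a-1)\big].
$$

The observables $\nu$ and $m=(m_1,\dots,m_r)$ commute. Let $m^\downarrow$ be the decreasing rearrangement of $m$. The Pauli principle requires the partial sums of $\nu$ to be at least those of $m^\downarrow$, and the most symmetric allowed diagram is $\nu=m^\downarrow$.

Using $P_{ij}=\sum_{a,b}|a\rangle\langle b|_i\,|b\rangle\langle a|_j$ and $[E_{ab},E_{ba}]=m_a-m_b$, we find

$$
\Gamma_I=\gamma(m)-\sum_{a<b}Y_{ab}.
$$

Summation by parts gives $\sum_a(a-1)(m_a-\nu_a)\ge0$ and $\sum_am_a^\downarrow(\nu_a-m_a^\downarrow)\ge0$. Hence

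$$
|\nu-m^\downarrow|^2\le2\big(\gamma(m)-\gamma(\nu)\big)=2\sum_{a<b}Y_{ab}, \tag{12}
$$

where $|\cdot|$ is the Euclidean norm.

For $I=\mathbb R$, $E_{ab}$ annihilates every $w_\sigma$. Then (12) gives $\nu=(N_1,\dots,N_r)$, which is the ground-state classification of [2,3,7,8]. For other intervals we have the following extension.

**Theorem 4.** *Let $N_I=\sum_am_a$. For every $U$, every finite or infinite $g$, and every interval $I$,*

$$
\big\langle|\nu-m^\downarrow|^2\big\rangle\le26\,(r-1)\,\lceil\ln2N^2\rceil\,\langle N_I\rangle .
$$

*For a half-line, or for a balanced mixture, the bound improves to $(r-1)\langle N_I\rangle$. For the harmonic trap at $g=\infty$, with $N_a-N_{a+1}\ge\delta N$ for all $a<r$, it improves to $4r(r-1)/c^2$.*

*Proof.* Apply (4) to the matrix

$$
M=\begin{pmatrix}1&s\\ s&1+s^2\end{pmatrix},\qquad M_I=e^{sE_{ba}}e^{sE_{ab}} .
$$

Terms that change the populations have zero expectation, so

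$$
\sum_{p\ge0}\frac{s^{2p}}{(p!)^2}\langle E_{ba}^pE_{ab}^p\rangle_x\le\kappa\,(1+s^2/2)^n .
$$

If $\kappa=1$, the limit $s\to0$ gives $\langle Y_{ab}\rangle_x\le n/2$. Otherwise, for $n\ge1$, keep one term and set $s^2=2p/n$. This gives

$$
\langle E_{ba}^pE_{ab}^p\rangle_x\le\kappa\,(enp/2)^p.
$$

Let $S$ and $S_z$ be the SU(2) spin quantum numbers of the active particles in $I$. With $j=S-S_z$ and $l=S+S_z+1\le n+1$,

$$
Y_{ab}=jl,\qquad E_{ba}^pE_{ab}^p=\prod_{i=0}^{p-1}(j-i)(l+i).
$$

If $j\ge p$, the product is at least $(Y_{ab}/e)^p$. If $j<p$, then $Y_{ab}\le2pn$. Choose $p=\lceil\ln\kappa\rceil$. Jensen's inequality gives

$$
\langle Y_{ab}\rangle_x\le2pn+e\,\kappa^{1/p}\,enp/2\le13pn .
$$

Insert these bounds in (12) and use $\sum_{a<b}(m_a+m_b)=(r-1)N_I$. The last assertion follows from (9). ∎

A macroscopic ferromagnetic domain in a balanced mixture would make $\langle|\nu-m^\downarrow|^2\rangle$ or the fluctuations of $m_b-m_a$ of order $N^2$. Theorems 2 and 4 thus exclude such domains, whatever their direction in spin space.

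### *Gap between symmetry classes*

It remains to prove (8). Together with (11), it gives the order of the gap.

**Theorem 5.** *In the harmonic trap, $N_a-N_b\ge\delta N$ implies*

$$
c(\delta)\,N^{3/2}\le\Delta_{ab}\le2N^{3/2},
$$

*with $c(\delta)>0$ independent of $N$ and $r$.*

*Proof.* Use primes for the mixture with populations $(N_a+1,N_b-1)$. Its diagrams have $t=N_a-N_b+2$ free sites. Write its normalized ground state as $v'=\sum f_\sigma\chi_\sigma$, and put $\ell_\sigma=\langle v'|\chi_\sigma\rangle>0$. Then $f\ge0$ and $\ell$ are right and left eigenvectors of $\hat V'$ with eigenvalue $K'$, and

$$
\Pr(\sigma)=\ell_\sigma f_\sigma
$$

is a probability distribution. Let $q_k$ be the probability that sites $k$ and $k+1$ are both free. All matrix inequalities below are entrywise.

*First step: the gap is bounded below by the $q_k$.* For $1\le i<t$, let $C_i$ join the $i$-th and $(i+1)$-th free sites by an arc. The result is a diagram of the original mixture. Let $D_i$ be the diagonal matrix equal to $\alpha_k$ if these two free sites are $k,k+1$, and zero if they are not adjacent.

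By the rules of Sec. 1, $T_kC_i\sigma=C_iT_k\sigma$ unless $k$ and $k+1$ are both free. In that case $T_k\sigma=0$, while $T_kC_i\sigma$ is nonnegative, and equals $2C_i\sigma$ if these are the two sites being joined. Hence

$$
\hat VC_i\ge C_i(\hat V'+2D_i).
$$

Multiply on the left by the positive left eigenvector $\langle v|\chi_\sigma\rangle$ of $\hat V$. We obtain a strictly positive row vector $y$ with $y(\hat V'+2D_i)\le Ky$.

Now divide the $\sigma$ component by $y_\sigma$ and average with $\Pr$, as in the Donsker–Varadhan principle [20]. With $\rho=y/\ell$,

$$
K\ge\sum_{\tilde\sigma,\sigma}\ell_{\tilde\sigma}\hat V'_{\tilde\sigma\sigma}f_\sigma\,\frac{\rho_{\tilde\sigma}}{\rho_\sigma}+2\sum_\sigma\Pr(\sigma)D_i(\sigma).
$$

Both marginals of $\ell_{\tilde\sigma}\hat V'_{\tilde\sigma\sigma}f_\sigma$ equal $K'\Pr$. The inequality $z\ge1+\ln z$ therefore shows that the first sum is at least $K'$. Averaging over the $t-1\le N$ values of $i$,

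$$
\Delta_{ab}\ge\frac2N\sum_k\alpha_kq_k. \tag{13}
$$

*Second step: free sites are often adjacent.* Let $\Lambda$ be the chain with $\lfloor\delta N/4\rfloor$ sites removed from each end. By (7), $\alpha_k\ge\delta\alpha_*/4$ on the bonds inside $\Lambda$. Set

$$
G=\lceil4/\delta\rceil,\qquad \tau=\frac{\delta}{32G(G+2)\alpha_*},\qquad \varepsilon=\frac{\delta\tau\alpha_*}4,\qquad n_0=(G+1)^2,\qquad \eta=\Big(\frac{\varepsilon^{n_0}}{n_0!}\Big)^2 .
$$

The numbers $\varepsilon<1$ and $\eta$ depend only on $\delta$.

Let $S_{ij}$ be the event that $i<j$ are free with no free site between them. Every diagram has at least $\delta N/2+2$ free sites in $\Lambda$. Fewer than $N/G$ of the distances between consecutive ones exceed $G$. Thus

$$
\sum_{i,j\in\Lambda,\ 0<j-i\le G}\Pr(S_{ij})\ge\delta N/4. \tag{14}
$$

Fix such a pair $i,j$. Let $B$ be the part of $\hat V'$ from the bonds inside $[i,j]$, and $R$ the part from the bonds not touching $[i,j]$. They commute, and $B+R\le\hat V'$.

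On $S_{ij}$, all arcs meeting $[i,j]$ are contained in it. Such a diagram can be turned into one with $i,i+1$ both free by at most $n_0$ moves $T_k$ inside the window, and restored by at most $n_0$ more. To see this, first swap the spectators to the right end, in at most $(G+1)^2/4$ moves. Any pattern on the active sites is then sent to a multiple of any other by a single planar diagram. This diagram is a product of at most $G(G+1)/2$ Temperley–Lieb generators [21]. The return is done in the opposite order.

Each move has weight at least $\varepsilon$ in $\tau B$. If $\Pi_i$ is the indicator that $i,i+1$ are both free, it follows that

$$
e^{\tau B}\,\Pi_i\,e^{\tau B}\ge\eta\,\mathbf 1_{S_{ij}} .
$$

Put $Q=e^{-\tau(K'-R)}$. The eigenvalue equations give $f\ge e^{\tau B}Qf\ge Qf$ and $\ell\ge\ell Qe^{\tau B}\ge\ell Q$. Consequently

$$
q_i=\ell\,\Pi_if\ge\eta\,\ell Q\,\mathbf 1_{S_{ij}}Qf\ge\eta\big[\Pr(S_{ij})-2(1-\ell Qf)\big].
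$$

In the space of words, $R$ is self-adjoint and $\ell Qf=\langle v'|e^{-\tau(K'-R)}|v'\rangle$. At most $G+2$ bonds touch the window, and $\|T_k\|\le2$. Using $e^{-z}\ge1-z$,

$$
1-\ell Qf\le\tau\langle v'|V-R|v'\rangle\le2(G+2)\tau\alpha_* .
$$

Sum over the at most $NG$ pairs in (14). Each $i$ occurs at most $G$ times, so

$$
G\sum_{i,\,i+1\in\Lambda}q_i\ge\eta\Big[\frac{\delta N}4-4NG(G+2)\tau\alpha_*\Big]=\frac{\eta\,\delta N}8 .
$$

By (13), $\Delta_{ab}\ge\delta^2\eta\,\alpha_*/(16G)$. With (7), this proves the lower bound with $c=3\delta^2\eta/(1024G)$. The upper bound is (11). ∎

Suppose that $N_a-N_{a+1}\ge\delta N$ for all $a<r$. An eigenvector of $V$ whose symmetry differs from that of the ground state is not of highest weight. Some total raising operator $E_{a,a+1}$ therefore maps it to an eigenvector of the corresponding primed mixture. Conversely, lowering the ground state of a primed mixture gives a state of the original mixture with a different symmetry.

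The first excited state of different symmetry, tabulated for $N=6$ in [7], thus lies $\min_a\Delta_{a,a+1}/g$ above the ground state, to first order in $1/g$. By Theorem 5, this is between $cN^{3/2}/g$ and $2N^{3/2}/g$.

## 4. Summary and conclusions

We have shown that the ground state of a one-dimensional Fermi mixture obeys the Lieb–Mattis ordering locally, for any number of particles and components, any trap and any species-independent interaction of the form (1). The populations in an interval are ordered like the totals, and the local Young diagram is the most symmetric one, up to errors of order $\sqrt{n\ln N}$. Macroscopic profiles are therefore nested, and a balanced mixture has no ferromagnetic domains. For the harmonically trapped gas of [7] with extensive imbalance, we have also proved a symmetry gap of order $N^{3/2}/g$, bounded local errors, and pure majority wings.

Theorems 3 and 5 take $g\to\infty$ before $N$ becomes large. Their constant $c(\delta)$ is explicit but very small, so they fix orders of magnitude and give no useful numerical estimate. We have not shown that the radii of the intermediate components are strictly ordered. Nor do we know whether the bound (6) on the mean can be replaced by a universal constant for every trap and interaction.

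## References

[1] Pagano G *et al* 2014 *Nat. Phys.* **10** 198

[2] Lieb E and Mattis D 1962 *Phys. Rev.* **125** 164

[3] Hakobyan T 2004 *Nucl. Phys. B* **699** 575; 2010 *SIGMA* **6** 024

[4] Aizenman M and Lieb E H 1990 *Phys. Rev. Lett.* **65** 1470

[5] Volosniev A G, Fedorov D V, Jensen A S, Valiente M and Zinner N T 2014 *Nat. Commun.* **5** 5300

[6] Deuretzbacher F, Becker D, Bjerlin J, Reimann S M and Santos L 2014 *Phys. Rev. A* **90** 013611

[7] Decamp J, Armagnat P, Fang B, Albert M, Minguzzi A and Vignolo P 2016 *New J. Phys.* **18** 055011, arXiv:1603.00252

[8] Decamp J, Gong J, Loh H and Miniatura C, Graph-theory treatment of one-dimensional strongly repulsive fermions, arXiv:1907.13412

[9] Pan L, Liu Y, Hu H, Zhang Y and Chen S, Exact ordering of energy levels for one-dimensional interacting Fermi gases with SU(n) symmetry, arXiv:1702.03263

[10] Decamp J, Jünemann J, Albert M, Rizzi M, Minguzzi A and Vignolo P 2016 *Phys. Rev. A* **94** 053614

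[11] Cui X and Ho T-L 2014 *Phys. Rev. A* **89** 023611

[12] Colomé-Tatché M, Two-component repulsive Fermi gases with population imbalance in elongated harmonic traps, arXiv:0801.2640

[13] Levinsen J, Massignan P, Bruun G M and Parish M M 2015 *Sci. Adv.* **1** e1500197

[14] Temperley H N V and Lieb E H 1971 *Proc. R. Soc. A* **322** 251

[15] Nachtergaele B, Spitzer W and Starr S 2004 *J. Stat. Phys.* **116** 719

[16] Rhoades B and Skandera M 2005 *Ann. Comb.* **9** 451

[17] Skandera M and Soskin D, Barrett–Johnson inequalities for totally nonnegative matrices, arXiv:2209.06466

[18] Aizenman M and Nachtergaele B 1994 *Commun. Math. Phys.* **164** 17

[19] Whitney A M 1952 *J. Anal. Math.* **2** 88; Loewner C 1955 *Math. Z.* **63** 338

[20] Donsker M D and Varadhan S R S 1975 *Proc. Natl Acad. Sci. USA* **72** 780

[21] Jones V F R 1983 *Invent. Math.* **72** 1; Kauffman L H 1990 *Trans. Am. Math. Soc.* **318** 417
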